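\documentclass[pra,onecolumn,11pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\er{{\bf r}}
\def\ek{{\bf k}}

\begin{document}
\title{Finite gain of the dynamical instability in a pulsed exciton-polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the growth of density modulations during the entire emission of an impulsively and uniformly pumped polariton condensate, without freezing the Bogoliubov spectrum or eliminating the reservoir. In the open-dissipative Gross-Pitaevskii model, the gain of every mode is at most $e^{fA}$. Here $f$ is a material constant and the pulse area $A$ never exceeds $\pi\sqrt2$, whatever the pump power. The gain also does not vanish at threshold. For the interaction constants of an organic microcavity and a lossless reservoir, it is at least $e^3$ at every power up to twice threshold. The finite condensate lifetime therefore cannot by itself explain the observed stability at low power, whereas a finite system size does produce a transition. Without the direct polariton interaction, we obtain an upper bound valid at arbitrary amplitude and with quantum noise.
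\end{abstract}
\maketitle

\section{Introduction}

Exciton-polaritons in a microcavity can condense while they leak through the mirrors~\cite{Kasprzak,Carusotto}. Under nonresonant excitation they are supplied by a reservoir of excitons, which also repels them. A density peak burns a hole in the reservoir, and the hole attracts more polaritons. This feedback is contained in the open-dissipative Gross-Pitaevskii equation (ODGPE)~\cite{Wouters07}.

For continuous pumping, the resulting instability can be read from the Bogoliubov spectrum of a steady state. Its threshold is known~\cite{Smirnov,Bobrovska14}, and it has been observed in GaAs cavities, where a negative effective mass suppresses it~\cite{Baboux}. Recent work addresses finite pump spots~\cite{Fontaine} and anisotropic masses~\cite{Ghosh}. Rigorous results include global existence in one dimension and the analysis of uniform solutions~\cite{Antonelli}.

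A condensate created by a short pulse has no steady state. Bobrovska {\it et al.}~\cite{Source} imaged single shots of such a condensate in an organic cavity and found random domains, which their ODGPE simulations reproduced. For small spots, the domains appeared only above about 1.8 times threshold. To explain this, they linearized about a uniform time-dependent state, froze the coefficients at a representative density, and asked whether 2.5 e-folds of growth fit within the condensate lifetime. Estrecho {\it et al.}~\cite{Estrecho} later observed filaments in GaAs and reproduced them numerically without assuming an instability. The difficulty in deciding what the instability contributes is that its growth rate changes about as fast as the modes grow. To our knowledge, the total gain during a pulse has not been determined or bounded.

Here, we bound this gain from both sides. The upper bound holds for all wavenumbers and pump powers and retains every deterministic term of the model of Ref.~\cite{Source}. The lower bound shows that the criterion of 2.5 e-folds is met all the way down to threshold when reservoir losses are negligible. We then show how a finite size restores a transition with pump power. All results are analytical and concern a uniform pump. The methods adapt three established ideas: energy estimates for nonmodal growth~\cite{Schmid}, monotone quadratic forms for third-order equations~\cite{Lazer}, and relative entropy~\cite{Dafermos,Goh}.

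\section{Model}

We use the ODGPE of Ref.~\cite{Source}, with polariton mass $m^*$, decay rates $\gamma_C$ and $\gamma_R$, stimulated scattering rate $R$, interaction constants $g_C$ and $g_R$, and bimolecular annihilation rate $k_b$. Time is measured in units of $1/\gamma_C$, length in units of $\ell=(\hbar/2m^*\gamma_C)^{1/2}$, and both densities in units of $\gamma_C/R$. After the pump pulse, the condensate $\Psi$ and the reservoir $\mathcal N$ obey
\begin{align}
i\partial_t\Psi&=\Big[-\nabla^2+\frac g2|\Psi|^2+\frac\alpha2\mathcal N+\frac i2(\mathcal N-1)\Big]\Psi, \label{gpe}\\
\partial_t\mathcal N&=-\big(|\Psi|^2+\Gamma+\kappa\mathcal N\big)\mathcal N, \label{res}
\end{align}
where
\begin{equation}
\alpha=\frac{2g_R}{\hbar R},\qquad g=\frac{2g_C}{\hbar R},\qquad \Gamma=\frac{\gamma_R}{\gamma_C},\qquad \kappa=\frac{k_b}{R}.
\end{equation}
These constants are nonnegative, and we assume $\Gamma<1$. The parameters quoted in Ref.~\cite{Source} give $\alpha\approx4.70$, $g\approx2.76$, $\Gamma\approx5.6\times10^{-4}$, $\kappa=3\times10^{-3}$ and $\ell\approx0.68\,\mu$m. We refer to this as the organic sample.

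A uniform solution $\bar\Psi(t)$ has densities $n=|\bar\Psi|^2$ and $N$ satisfying
\begin{equation}
\dot n=(N-1)n,\qquad \dot N=-(n+\Gamma+\kappa N)N, \label{pulse}
\end{equation}
with $N(0)=p>1$ and a seed $n(0)>0$. We write
\begin{equation}
\delta=p-1,\qquad U=nN,\qquad I=\int n\,dt,\qquad \varphi(N)=N-1-\ln N .
\end{equation}
The reservoir is called lossless if $\Gamma=\kappa=0$. Equation~\eqref{pulse} then describes a giant laser pulse~\cite{Wagner}, or equivalently an epidemic~\cite{Kermack}, and conserves $n+\varphi(N)$. As the seed tends to zero, one obtains the {\it complete pulse}. It is defined for all real $t$, and $N$ falls from $p$ to a value $N_\infty<1$, with
\begin{equation}
n=\varphi(p)-\varphi(N),\qquad I=\int U\,dt=p-N_\infty=\ln\frac{p}{N_\infty}. \label{complete}
\end{equation}

We perturb the uniform solution as $\Psi=\bar\Psi[1+(u+iv)\cos\ek\cdot\er]$ and $\mathcal N=N[1-2w\cos\ek\cdot\er]$. With $\epsilon=k^2$, the linearized equations are
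\begin{equation}
\dot u=\epsilon v-Nw,\qquad \dot v=-(\epsilon+gn)u+\alpha Nw,\qquad \dot w=nu-\kappa Nw . \label{lin}
\end{equation}
This is the system whose instantaneous eigenvalues were used in Ref.~\cite{Source}. A camera records the time-integrated image $I+\Delta I\cos\ek\cdot\er$, where $\Delta I=2\int nu\,dt$.

\section{Instability of the condensate}

The gain is controlled by a material constant $f$ and a pulse area $A$,
\begin{equation}
f=\sqrt{\frac{M-1}{2}},\qquad M=\sqrt{1+(\alpha-g\kappa)^2},\qquad A=\int\sqrt{nN}\,dt .
\end{equation}
To measure the size of a perturbation, we use
\begin{equation}
V=u^2+(v+gw)^2+\sigma w^2,\qquad \sigma=\frac{g\epsilon+MN}{n}. \label{V}
\end{equation}
The weight $\sigma$ has a single minimum $\sigma_*$, at a time $t_*$ after the emission peak. Set $\rho=1$ before $t_*$ and $\rho=\sigma_*/\sigma$ afterwards. Let $G$ be the supremum of the factor by which $\sqrt{\rho V}$ grows, over all wavenumbers, time intervals and initial perturbations.

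Our first result, proved in Appendices~\ref{app:area} and~\ref{app:upper}, is that for every pump power and every seed
\begin{equation}
\boxed{\;G\le e^{fA},\qquad A\le\pi\sqrt2\;} \label{main}
\end{equation}
It has a consequence that does not refer to the choice of norm. A field fluctuation $z_0=u+iv$, introduced at any time and any wavenumber with $w=0$, changes the image by at most
\begin{equation}
\frac{|\Delta I|}{I}\le4\,e^{fA}\,|z_0| . \label{image}
\end{equation}
For the organic sample $f\approx1.38$, so that $G<460$ at every pump power.

The area of a complete lossless pulse is a known function. It equals the period of the equation $q''+q=1/q$, which arises for self-shrinking plane curves. Abresch and Langer proved that this period decreases strictly from $\pi\sqrt2$ to $\pi$ as the energy of the oscillation increases~\cite{AL,Au}. Thus $A$ {\it decreases} with pump power. Close to threshold, the growth rate is of order $\delta$ and the pulse lasts a time of order $1/\delta$, so their product stays finite.

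The exponent in Eq.~\eqref{main} is of the correct order. For $g=\kappa=0$, the instantaneous growth rates $\lambda$ solve $\lambda^3+(\epsilon^2+U)\lambda=\alpha\epsilon U$. The value $\lambda=f\sqrt U$ is attained at $\epsilon^2=(1+f^2)U$, so the rate behind Eq.~\eqref{main} cannot be lowered. For the full time evolution of a complete lossless pulse, at fixed $p$ and $g$, Appendix~\ref{app:lower} gives
\begin{equation}
\frac{I}{\sqrt{U_{\max}}}\le\liminf_{\alpha\to\infty}\frac{\ln G}{f}\le\limsup_{\alpha\to\infty}\frac{\ln G}{f}\le A . \label{sharp}
\end{equation}
The ratio of the two sides tends to $2/\pi$ both at threshold and for strong pumping. At strong coupling the number of e-folds is therefore of order $(g_R/\hbar R)^{1/2}$.

Finite gain is not an artifact of linearization. Take $g=0$, an approximation found in Ref.~\cite{Source} to affect the dynamics little. Place Eqs.~\eqref{gpe} and~\eqref{res} on a finite periodic mesh of spacing $\Delta x$, with $\mathcal N(\er,0)=p$. Add the truncated Wigner noise~\cite{Wouters09}, whose variance per site is $\eta(\mathcal N+1)dt$, with $\eta=R/(2\gamma_C\Delta x^2)$. Write $\Psi=\bar\Psi(1+z)$ and $\mathcal N=Ne^{W}$, with no restriction on the size of $z$ or $W$. Appendix~\ref{app:nonlinear} shows that, at any time $t$,
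\begin{equation}
\mathbb E\big\langle e^{W}-1-W\big\rangle\le e^{K}\max_{t'}\frac nN\,\Big[\mathbb E\big\langle|z(0)|^2\big\rangle+\eta(p+1)\int_0^t\frac{dt'}{n}\Big],\qquad K=M\int\sqrt{\frac{pn}{2}}\,dt' . \label{nonlinear}
\end{equation}
Here $\langle\cdot\rangle$ averages over sites and $\mathbb E$ over shots. For $\kappa=0$, $-W$ is exactly the deviation of the image accumulated up to time $t$ from the uniform one.

The constant $K$ is finite and independent of the system size and the mesh. For a complete lossless pulse it tends to $\pi M$ at threshold. Hence a sufficiently coherent seed, with sufficiently weak noise, gives a nearly uniform image at any fixed pump power, however large the sample. For the organic sample, $e^K$ is too large to make this a practical estimate.

\section{Transition from stable to unstable condensate}

We now ask whether the instability becomes harmless at low power. Consider a complete lossless pulse, and a weak modulation $\Delta p$ of the pump with $\epsilon>0$. Long before the emission, let the field be in its static response to this modulation, $(u,v)=(\alpha,1)Nw/\epsilon$. We define the amplification of the reservoir modulation by $T(\epsilon)=w(+\infty)/w(-\infty)$. It fixes the image through
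\begin{equation}
\Delta I=-(T-1)\,\frac{\Delta p}{p}. \label{response}
\end{equation}
If the field starts flat instead, the response acquires an additional term. This term is sinusoidal in the build-up time and averages to zero.

Our second result, proved in Appendices~\ref{app:lower} and~\ref{app:check}, is
\begin{equation}
\boxed{\;T(\epsilon=p-1)\ge e^{3}\quad\text{for}\quad 1<p\le2,\quad \alpha\ge4.65,\quad 0\le g\le2.8\;} \label{lower}
\end{equation}
These ranges include the interaction constants of the organic sample. Since $I<1.6$ for $p\le2$, the relative modulation of the image is more than eleven times that of the pump.

The criterion of 2.5 e-folds is thus satisfied at every power between threshold and twice threshold. In the uniform model, where the Bogoliubov rate of Ref.~\cite{Source} was computed, the competition between growth and lifetime produces no transition. This does not contradict the measurements or simulations of that work, whose densities and lifetimes refer to a finite spot. It shows that the finite size must enter the growth of the modes themselves.

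What changes near threshold is the wavelength. The mode in Eq.~\eqref{lower} has wavelength $2\pi\ell/\sqrt\delta$, which diverges as $\delta\to0$. Much shorter waves are barely amplified, since for all $\epsilon>0$ (Appendix~\ref{app:lower})
\begin{equation}
\ln|T(\epsilon)|\le I\Big[\frac{M+\alpha p}{\epsilon}+g+1\Big],\qquad I\le2\delta . \label{short}
\end{equation}
Consider a uniformly pumped ring or periodic square of length $L\ge2\pi\ell$. Its lowest nonuniform mode has $\epsilon_1=(2\pi\ell/L)^2\le1$. With $\alpha$ and $g$ of the organic sample, Eq.~\eqref{short} gives $|T|\le e$ for every nonuniform mode when $\delta\le\epsilon_1/27$. Equation~\eqref{lower} gives $T\ge e^3$ for the lowest mode when $\delta=\epsilon_1$. The gain therefore first reaches $e^{2.5}$ at a pump $p_c$ with
\begin{equation}
\frac1{27}\,\frac{2\pi^2\hbar}{m^*\gamma_CL^2}\le p_c-1\le\frac{2\pi^2\hbar}{m^*\gamma_CL^2}. \label{pc}
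\end{equation}
This reproduces both observed trends: small systems become unstable as the power is raised, and large ones are unstable almost from threshold. At $p=1.8$ the wavelength above is about $4.8\,\mu$m.

Two limitations should be kept in mind. Equation~\eqref{pc} is not a calculation of the transition in a Gaussian spot, where outflow and the selection of modes from noise also matter. In addition, the lower bounds neglect reservoir losses. We expect these to be a small correction when the peak of $n$ greatly exceeds $\Gamma+\kappa$, which is $3.6\times10^{-3}$ for the organic sample, but we have not included them in the constants.

\section{Relevance to inorganic condensates}

Equation~\eqref{main} gives a criterion that depends only on the material. For $k_b=0$, growth by 2.5 e-folds requires $f\ge2.5/(\pi\sqrt2)$, and hence
\begin{equation}
g_R>0.64\,\hbar R .
\end{equation}
Below this value, no pump power produces such growth on a uniform pulse. This holds even when $\gamma_R\ll\gamma_C$, where the steady state of the same material is unstable over a wide range of continuous pump powers~\cite{Smirnov}.

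For $g=0$, Eqs.~\eqref{main} and~\eqref{image} also survive the additions commonly made for inorganic samples. Energy relaxation, a linewidth that increases away from the condensate momentum, and exciton diffusion only add negative terms to $\dot V$. The sign of the mass does not enter the proof. A reservoir that is refilled during the emission is not covered. Where $fA$ is small, pronounced filaments cannot be attributed to the amplification of small fluctuations on a uniform pulse. This is consistent with the proposal of Ref.~\cite{Estrecho} that they can be inherited from the noise from which the condensate grows.

\section{Conclusions}

We have shown that the reservoir instability of a uniformly and impulsively pumped condensate has a finite gain, bounded by a material constant at all pump powers. For a lossless reservoir, the gain remains large down to threshold, and it is the diverging wavelength of the amplified modes that lets a finite system become stable. These bounds replace the comparison of frozen timescales by statements about the full time evolution. They could be tested by imprinting a weak grating on a wide pump beam, seeding the condensate coherently, and measuring the response in Eq.~\eqref{response}.

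\appendix

\section{Pulse area}\label{app:area}

The density $N$ decreases and eventually falls below 1. Therefore $\ln n$ is concave, and $n$ has a single maximum $n_m$ at $N=1$, after which it decays exponentially. From Eq.~\eqref{pulse},
\[
\frac{d}{dt}\big[n+\varphi(N)\big]=-(N-1)(\Gamma+\kappa N).
\]
The quantity in square brackets is smallest at the peak, so $\varphi(N)\ge n_m-n$ at all times. On either side of the peak,
\[
dA=\frac{\sqrt N}{|N-1|}\,\frac{|dn|}{\sqrt n},
\]
and $\sqrt N/|N-1|$ decreases as $\varphi(N)$ increases. Hence $A$ is at most the area of the complete lossless pulse with the same peak.

For that pulse, let $N_-<1<N_+$ solve $\varphi(N_\pm)=n_m-n$. Then
\[
A=\int_0^{n_m}\frac{\sqrt{h(N_+)}+\sqrt{h(N_-)}}{\sqrt{n(n_m-n)}}\,dn,\qquad
h(N)=\frac{N\varphi(N)}{(N-1)^2}=\int_0^1\frac{yN\,dy}{1-y+yN}.
\]
The last expression shows that $h$ increases and that $h(N)+h(1/N)=1$. Since $\varphi(1/N_+)\le\varphi(N_+)$, we have $N_-\le1/N_+$. Thus $h(N_+)+h(N_-)\le1$, the numerator is at most $\sqrt2$, and $A\le\pi\sqrt2$.

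To identify the lossless area, put $q=\sqrt N$ and $d\tau=\sqrt U\,dt/2$. Then $dq/d\tau=-\sqrt n$ and $d\sqrt n/d\tau=q-1/q$, which gives $q''+q=1/q$. The complete pulse runs between consecutive turning points, so $A=2\int d\tau$ is one period. The energy of the oscillation, $[1+\varphi(p)]/2$, increases with $p$.

\section{Upper bound on the gain}\label{app:upper}

Let $s=v+gw$ and $\tilde\alpha=\alpha-g\kappa$. Equation~\eqref{lin} becomes
\begin{equation}
\dot u=\epsilon s-(N+g\epsilon)w,\qquad \dot s=-\epsilon u+\tilde\alpha Nw,\qquad \dot w=nu-\kappa Nw . \label{lin2}
\end{equation}
With the weight in Eq.~\eqref{V}, the terms proportional to $\epsilon$ cancel in $\dot V$:
\[
\dot V=2Nw\big[(M-1)u+\tilde\alpha s\big]+(\dot\sigma-2\kappa N\sigma)w^2 .
\]
We have $(M-1)^2+\tilde\alpha^2=2M(M-1)$. Also $2|w|\sqrt{u^2+s^2}\le V/\sqrt\sigma\le V\sqrt{n/(MN)}$. It follows that
\begin{equation}
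\dot V\le2f\sqrt U\,V+\dot\sigma w^2 . \label{dV}
\end{equation}

By Eq.~\eqref{pulse}, $\dot\sigma$ has the sign of
\[
\frac{g\epsilon}{M}\,\frac{1-N}{N}+1-\Gamma-\big[n+(1+\kappa)N\big].
\]
This expression increases with time, because $N$ decreases and the square bracket has derivative at most $-n$. It is negative while $N\ge1$. It is positive at late times, when $n\to0$ and either $N\to0$ or the reservoir is lossless. Thus $\sigma$ has a single minimum, at a time $t_*$ with $N(t_*)<1$.

Before $t_*$, the last term of Eq.~\eqref{dV} is nonpositive. After $t_*$, it is at most $(\dot\sigma/\sigma)V=-(\dot\rho/\rho)V$. In both cases $d(\rho V)/dt\le2f\sqrt U\rho V$, which proves Eq.~\eqref{main}.

For a field fluctuation $z_0$, initially $\rho V\le|z_0|^2$, and so $|u|\le e^{fA}|z_0|/\sqrt\rho$ at all later times. After $t_*$ we have $\rho\ge n/n(t_*)$, since $N$ decreases. Concavity of $\ln n$ gives $\sqrt{n(t_*)n(t_*+\tau)}\le n(t_*+\tau/2)$. Therefore
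\[
\int\frac{n}{\sqrt\rho}\,dt\le\int_0^{t_*}n\,dt+2\int_{t_*}^\infty n\,dt\le2I,
\]
which proves Eq.~\eqref{image}.

\section{Amplification of a reservoir modulation}\label{app:lower}

In this appendix and the next, the pulse is complete and lossless. Equation~\eqref{complete} gives $p=I/2+(I/2)\coth(I/2)$. Since $1\le y\coth y\le1+y^2/3$,
\begin{equation}
I/2\le\delta\le I/2+I^2/12 . \label{Idelta}
\end{equation}
Equation~\eqref{response} follows from $\dot w=nu$ and $\Delta p/p=-2w(-\infty)$.

{\it Short waves.} The deviations from the static response, $a=u-\alpha Nw/\epsilon$ and $b=v-Nw/\epsilon$, obey
\[
\dot a=\epsilon b-\frac{\alpha U}{\epsilon}(u-w),\qquad \dot b=-\epsilon a-\frac U\epsilon(u-w)-gnu,\qquad \dot w=nu .
\]
Apart from a rotation of $(a,b)$, all coefficients are integrable in time. Hence all solutions are bounded, $w$ has limits at $\pm\infty$, and there is a unique solution with $(a,b,w)\to(0,0,1)$ at $-\infty$. This solution defines $T$. The quantity $Y=\sqrt{a^2+b^2}+(1+\alpha p/\epsilon)|w|$ satisfies $|u|+|w|\le Y$, and so
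\[
\dot Y\le\big[MU/\epsilon+(g+1+\alpha p/\epsilon)n\big]Y .
\]
Integration, with $\int U\,dt=\int n\,dt=I$, proves Eq.~\eqref{short}.

{\it A monotone quadratic form.} Put $x=N-1$. Eliminating $s$ from Eq.~\eqref{lin2} gives
\[
\ddot u+\Omega^2u=J,\qquad \dot J=Bnu-\chi J,
\]
where
\[
J=Bw,\quad B=N(\alpha\epsilon+n),\quad \Omega^2=\epsilon^2+g\epsilon n+U,\quad \chi=-\frac{\dot B}{B}=\theta n,\quad \theta=1-\frac{x}{\alpha\epsilon+n}.
\]
For a trial rate $\mu(t)$, define
\[
Q=uJ-\tfrac12\dot u^2+2\mu u\dot u-\big(\tfrac12\Omega^2+\mu^2+\dot\mu\big)u^2 .
\]
This is a weighted version of the form used for third-order equations in Ref.~\cite{Lazer}. Differentiation gives the identity
\begin{align}
\dot Q-(2\mu-\chi)Q&=(3\mu-\chi)(\dot u-\mu u)^2+\tfrac12\chi\dot u^2+Zu^2, \label{Q}\\
Z&=Bn-\mu^3-\big(\mu+\tfrac12\chi\big)\Omega^2-\tfrac12\frac{d\Omega^2}{dt}-\ddot\mu-\chi\dot\mu . \nonumber
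\end{align}
We choose $\mu=cU$ with a constant $c>0$. Using $\dot U=(x-n)U$ and $\dot x-\dot n=-n(1+2x)$, we find $Z=U(\alpha\epsilon-\Phi)$, where
\begin{align}
\Phi={}&c^3U^2+c\big[\epsilon^2+x^2-2nx-(1-\theta)n(x-n)\big]+\frac{\theta\epsilon^2}{2N}\nonumber\\
&+\frac x2-n-\frac{(1-\theta)n}{2}+g\epsilon\Big[cn+\frac{\theta n+x}{2N}\Big]. \label{Phi}
\end{align}

Suppose that throughout the pulse
\begin{equation}
0\le\theta\le3cN,\qquad \Phi\le\alpha\epsilon . \label{cond}
\end{equation}
Then the right side of Eq.~\eqref{Q} is nonnegative, and $(Q/B)\exp(-2\int^t\mu\,dt')$ is nondecreasing. As $t\to\pm\infty$,
\[
Q=\frac{J^2}{2\epsilon^2}-\frac{\epsilon^2}{2}\Big(u-\frac J{\epsilon^2}\Big)^2-\frac{\dot u^2}{2}+o(1).
\]
For the solution defining $T$, the two negative terms vanish at $-\infty$. Comparing the two limits gives $N_\infty T^2\ge p\,e^{2cI}$. Moreover, $Q$ stays positive, so $u$ cannot vanish. Hence $u>0$, $w$ increases, and $T>0$. With Eq.~\eqref{complete}, we conclude that Eq.~\eqref{cond} implies
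\begin{equation}
\ln T\ge\big(c+\tfrac12\big)I . \label{lnT}
\end{equation}

{\it Strong coupling.} Fix $p$, $g$ and $0<c_0<(2U_{\max})^{-1/2}$, and take $c=c_0\sqrt\alpha$ and $\epsilon=\sqrt\alpha/(2c_0)$. Uniformly along the pulse, $\theta\to1$ and
\[
\alpha\epsilon-\Phi=\alpha^{3/2}\big[1/(4c_0)-c_0^3U^2\big]+O(\alpha).
\]
Thus Eq.~\eqref{cond} holds for large $\alpha$. At a fixed time $t_0$, choose $u=1$, $\dot u=0$ and $J$ such that $Q=1$. Monotonicity gives
\[
w(\infty)^2\ge\frac{2\epsilon^2}{B(t_0)B(\infty)}\exp\Big(2c\int_{t_0}^\infty U\,dt\Big).
\]
Both $V(t_0)$ and $B$ are bounded by powers of $\alpha$, while $\rho V\ge\sigma_*w^2\ge(N_\infty/n_m)w^2$. Therefore $\ln G\ge c\int_{t_0}^\infty U\,dt-O(\ln\alpha)$. Divide by $f\sim\sqrt{\alpha/2}$ and let $\alpha\to\infty$. Then let $t_0\to-\infty$ and $c_0\to(2U_{\max})^{-1/2}$. This proves Eq.~\eqref{sharp}. The ratio $2/\pi$ follows from $I\sim2\delta$ and $U_{\max}\sim\delta^2/2$ at threshold, and from $I\sim p$ and $U_{\max}\sim p^2/4$ at large $p$.

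\section{Explicit gain up to twice threshold}\label{app:check}

Let $0<\delta\le1$, $\alpha\ge4.65$ and $0\le g\le2.8$. Choose $\epsilon=\delta$ and $c=3/(2\delta)$. By Eq.~\eqref{Idelta}, $\delta(6-I)\le3I$, which is equivalent to $(c+\frac12)I\ge3$. In view of Eq.~\eqref{lnT}, it remains to verify Eq.~\eqref{cond}.

Put $\xi=x/\delta$ and $\nu=n/\delta$. The inequality $\ln(p/N)\ge2(p-N)/(p+N)$ and Eq.~\eqref{complete} give $n\le(\delta^2-x^2)/(p+N)$. Together with $n\le n_m$ and $N\le p$, this yields
\[
|\xi|\le1,\qquad \nu\le\frac{1-\xi^2}{3+\xi},\qquad \nu\le\frac13,\qquad U\le\frac{\delta^2(1-\xi^2)}{2}.
\]
Also $N>0.4$, because $\varphi(0.4)>\varphi(2)$. Since $1-\theta=\xi/(\alpha+\nu)$, we have $0.78\le\theta\le1.22<1.8\le3cN$. This is the first condition in Eq.~\eqref{cond}.

The second condition is $\Phi/\delta\le\alpha$. Equation~\eqref{Phi} and $27/32<0.85$ give
\begin{align*}
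\frac\Phi\delta\le{}&0.85(1-\xi^2)^2+1.5+1.5\xi^2+0.5\xi+\nu(1.5g-1-3\xi)\\
&+\frac{\delta}{2N}\big[\theta(1+g\nu)+g\xi\big]-\frac{(1-\theta)\nu}{2}(1+3\xi-3\nu),
\end{align*}
and we use $\delta/N\le1/(1+\xi)$ below.

{\it Before the peak}, $0\le\xi\le1$ and $\theta\le1$. The last term is nonpositive, and the bound increases with $g$. Hence
\[
\frac\Phi\delta\le0.85(1-\xi^2)+1.5+1.5\xi^2+0.5\xi+\frac{(1-\xi^2)(4.6-3\xi)}{3}+\frac{1+2.8\xi}{2(1+\xi)} .
\]
The last fraction is at most $0.5+0.9\xi-0.45\xi^2$. Thus
\[
\Phi/\delta\le4.39+0.4\xi-1.33\xi^2+\xi^3\le4.39+0.4\xi-0.33\xi^2<4.52 .
\]

{\it After the peak}, put $y=-\xi\in[0,1)$, so that $1\le\theta\le1+0.22y$. Then
\[
\frac\Phi\delta\le0.85(1-y^2)^2+1.5+1.5y^2-0.5y+\nu(1.5g-1+3.11y)+\frac\delta{2N}\big[(1+0.22y)(1+g\nu)-gy\big].
\]
The right side is affine in $g$, so it suffices to check the two endpoints.

For $g=0$, the polynomial in $y$ is at most $2.5$. The next term is at most $2.11\,y(1-y^2)/2<0.41$, and the last is at most $1.22/0.8<1.53$. The sum is below $4.45$.

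For $g=2.8$, the square bracket is at most $\frac{29}{15}(1-y)-0.44y$, so the last term is at most $\frac{29}{30}-0.22y$. Since $1/(3-y)\le(2+y)/6$, the preceding term is at most $\frac8{15}(1+y)(2+y)(1-y^2)$. Adding the terms,
\[
\Phi/\delta\le4.384+0.88y-0.733y^2-1.6y^3+0.317y^4\le4.384+0.88y-0.733y^2<4.65 .
\]
This completes the proof of Eq.~\eqref{lower}.

\section{Arbitrary amplitude and quantum noise}\label{app:nonlinear}

Let $g=0$, $z=u+iv$ and $\Delta N=\mathcal N-N$, now as functions on the mesh. Without approximation,
\[
dz=\big[i\nabla^2z+\tfrac12(1-i\alpha)\Delta N(1+z)\big]dt+d\zeta,\qquad
\partial_tW=-n(2u+|z|^2)-\kappa\Delta N,
\]
where the noise satisfies $|d\zeta|^2=\eta(\mathcal N+1)dt/n$. Since $0<\mathcal N\le p$, the drift of $z$ grows at most linearly and the noise is bounded on finite time intervals. Solutions therefore exist for all times and have finite moments.

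Define $H=e^W-1-W$, the Volterra function familiar from population dynamics~\cite{Goh}, and set
\[
\mathcal V=\big\langle|z|^2+\hat\sigma H\big\rangle,\qquad \hat\sigma=N/n .
\]
The discrete Laplacian is symmetric and drops out of $\langle|z|^2\rangle$. The remaining drift of $z$ contributes $\Delta N(|z|^2+u-\alpha v)$ at each site, while
\[
\hat\sigma\,\partial_tH=-\Delta N(2u+|z|^2)-\kappa(\Delta N)^2/n .
\]
The cubic terms $\Delta N|z|^2$ cancel. It\^o's formula gives
\[
\frac{d}{dt}\mathbb E\mathcal V\le\mathbb E\Big\langle-\Delta N(u+\alpha v)+\frac{d\hat\sigma}{dt}H\Big\rangle+\frac{\eta(p+1)}{n}.
\]
Taylor's theorem gives $y-1-\ln y\ge(y-1)^2/(2\max(1,y)^2)$. The sharper form $y-1-\ln y\ge(y-1)^2/(2\max(1,y))$ follows from $y-1-\ln y=\int_1^y(r-1)\,dr/r$. Taking $y=\mathcal N/N$ in it, we obtain $(\Delta N)^2\le2pNH=2pn\hat\sigma H$. Consequently
\[
|\Delta N(u+\alpha v)|\le M\sqrt{pn/2}\,\big(|z|^2+\hat\sigma H\big).
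\]
The weight $\hat\sigma$ is proportional to the weight $\sigma$ of Appendix~\ref{app:upper} at $g=0$, so the same factor $\rho\le1$ removes the term $d\hat\sigma/dt$:
\[
\frac{d}{dt}\big(\rho\,\mathbb E\mathcal V\big)\le M\sqrt{pn/2}\,\rho\,\mathbb E\mathcal V+\frac{\eta(p+1)}{n}.
\]
Gronwall's inequality, with $\rho\hat\sigma\ge\min(N/n)$ and $W(\er,0)=0$, proves Eq.~\eqref{nonlinear}.

\end{document}
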